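\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Notation}{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem{Construction}{Construction}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kfree}{K^{\mathrm{free}}_{n,k,m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Quantum states detected by free positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

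\begin{abstract}
Let $\mu$ be a compactly supported probability measure. Collins, Hayden, and Nechita attached to it a linear map on $M_n$, which is $k$-positive exactly when $\mu^{\boxplus n/k}$ is supported in $[0,\infty)$. They asked which bipartite states pass the entanglement tests given by all such $k$-positive maps. We show that these are precisely the states satisfying the $k$-reduction criterion. In particular, no positive free map detects a state with positive partial transpose. For the random matrix versions $M_n \rightarrow M_d$ of these maps, the same limitation holds simultaneously for all states with ancilla dimension up to a constant multiple of $d$.
\end{abstract}

\maketitle

\section{Introduction}

A bipartite quantum state is entangled if and only if some positive map, applied to one of its two factors, takes it to an operator which is not positive \cite{HHH}. In the same way, $k$-positive maps detect the states of Schmidt number greater than $k$ \cite{TH}. Such maps are hard to construct. Collins, Hayden, and Nechita \cite{CHN} used free probability to produce a large family of them. For a compactly supported probability measure $\mu$, their \emph{free map} $\Phi_\mu$ on $M_n = M_n(\mf{C})$ has as its Choi matrix an operator with distribution $\mu$ which is free from $M_n$. From the compression theorem of Nica and Speicher \cite{NS}, they deduced that $\Phi_\mu$ is $k$-positive if and only if the free convolution power $\mu^{\boxplus n/k}$ is supported in $[0,\infty)$.

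The strength of the resulting tests was left open. Write $\mc{D}_{n,m}$ for the set of states (density matrices) in $M_n \otimes M_m$, and
\begin{gather*}
K_{\Phi,m} = \set{\rho \in \mc{D}_{n,m} : (\Phi \otimes \id_m)(\rho) \geq 0}, \\
\Kfree = \bigcap_{\mu \,:\, \supp \mu^{\boxplus n/k} \subset [0,\infty)} K_{\Phi_\mu,m}.
\end{gather*}
Section~3.4 of \cite{CHN} asks for a description of $\Kfree$, how much larger it is than the set of states of Schmidt number at most $k$, and whether the two sets coincide for some values of the parameters. It also asks how $K_{\Phi_\mu,m}$ compares with the set of states with positive partial transpose (PPT).

There was evidence on both sides. It is shown in \cite{CHN} that a single free map can detect every entangled pure state, and that random matrix approximations of free maps can detect PPT states. On the other hand, one family of two-point measures considered there reproduces, in a limit, only the reduction criterion of \cite{HH,CAG}. Recently Lee \cite{Lee} proved that for $k=1$ and \emph{freely infinitely divisible} $\mu$, a positive $\Phi_\mu$ is never stronger than the reduction criterion. That proof realizes the entries of the Choi matrix on the full Fock space over the L\'evy--Khintchine data of $\mu$, which a general measure does not have.

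In this article we answer all of these questions, for every $k$ and without restrictions on $\mu$. Throughout, $n \geq 2$ and $1 \leq k \leq n$. For $\rho \in M_n \otimes M_m$, let $\rho_B = (\Tr \otimes \id_m)(\rho)$. Let $R_k(a) = k \Tr(a) I - a$ be the $k$-reduction map on $M_n$.

\begin{Thm}
\label{Thm:Main}
\

\begin{itemize}
\item
For all $n$, $k$, and $m$,
\[
\Kfree = \set{\rho \in \mc{D}_{n,m} : \rho \leq k \, I \otimes \rho_B}.
\]
\item
Every $k$-positive free map has the form $\Theta + \lambda \, \pi \circ R_k$, where $\Theta$ is completely positive, $\lambda \geq 0$, and $\pi$ is a $\ast$-representation of $M_n$.
\item
If $\Phi_\mu$ is positive, then $K_{\Phi_\mu,m}$ contains all PPT states.
\item
$\Kfree$ equals the set of states of Schmidt number at most $k$ if and only if either $k \geq \min(n,m)$, or $n = 2$, $k=1$, and $m \leq 3$.
\end{itemize}
\end{Thm}

The difference between the two sets in the last statement is large. For $k \geq 2$, $\Kfree$ contains states of the maximal possible Schmidt number; see Proposition~\ref{Prop:Schmidt}.

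The proof begins by expressing the positivity of $\mu^{\boxplus n/k}$ as an operator inequality on $L^2(\mu)$. Here we follow the strategy of \cite[Section~4]{Lee}, which is to test on tensor powers of one vector and then apply a convexity argument. We carry it out on the Fock space of Anshelevich and Mashburn \cite{AM}, which realizes the convolution powers of an arbitrary measure. We then transport the inequality to the free product Hilbert space. There the projection onto the words beginning with a letter from $L^2(\mu)$ is dominated by a maximally entangled projection, and this produces $R_k$. Estimates by first-letter projections are a standard tool for free products, see \cite{Avi,VDN}, and compare with Lehner's norm formulas \cite{Leh}.

We then turn to the random maps $\Phi_{\mu,d} : M_n \rightarrow M_d$ of \cite{CHN}. Their Choi matrices are unitarily invariant, with spectra approximating $\mu$; see Construction~\ref{Constr:Random}. The PPT states which they are shown to detect in \cite{CHN} have ancilla dimension $m = d$. We prove that an ancilla dimension of this order is necessary, even though the state may be chosen after the map is known.

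\begin{Thm}
\label{Thm:Random}
Suppose that $\supp \mu^{\boxplus n/k} \subset (0,\infty)$. There is a constant $c > 0$ such that for all sufficiently large $d$, with probability at least $1 - e^{-cd}$,
\[
\Kfree \subset K_{\Phi_{\mu,d},m} \quad \text{for all } m \leq c d.
\]
On this event, $\Phi_{\mu,d}$ detects no PPT state on $\mf{C}^n \otimes \mf{C}^m$ with $m \leq cd$.
\end{Thm}

A direct union bound over the states, of the kind used for matrix coefficients in \cite{Pis}, reaches only $m$ of order $\sqrt{d}$. To reach order $d$, we first reduce to states whose marginals have nearly flat spectrum. Example~\ref{Ex:Sharp} shows that the conclusion can fail for $m = \lceil \gamma d \rceil$ with $\gamma < 1$. We do not determine the best value of $c$.

Section~\ref{Sec:Background} collects the constructions and the known results which we use. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Free}, and Theorem~\ref{Thm:Random} in Section~\ref{Sec:Random}.

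\section{Background}
\label{Sec:Background}

\subsection{Positive maps and states}

Inner products are linear in the first argument. We write $e_i$ for the standard basis vectors, $E_{ij}$ for the matrix units, $\tr$ for the normalized trace, and $\norm{\cdot}_1$, $\norm{\cdot}_2$ for the Schatten norms defined using $\Tr$.

The \emph{Choi matrix} of a linear map $\Phi : M_n \rightarrow \mf{B}(\mc{K})$ is $\sum_{i,j} E_{ij} \otimes \Phi(E_{ij})$. It is positive if and only if $\Phi$ is completely positive. The map is \emph{$k$-positive} if $\Phi \otimes \id_k$ is positive, and it \emph{detects} the states outside $K_{\Phi,m}$. A state has \emph{Schmidt number} at most $k$ if it is a sum of operators $v v^\ast$ with each $v$ of Schmidt rank at most $k$. No $k$-positive map detects such a state.

The map $R_k$ is $k$-positive \cite{Tom,TH}. With $n$ and $k$ fixed, consider the cone
\[
\mc{C}_m = \set{\rho \in M_n \otimes M_m : 0 \leq \rho \leq k \, I \otimes \rho_B}.
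\]
It consists of the positive $\rho$ with $(R_k \otimes \id_m)(\rho) \geq 0$. If $\rho \in \mc{C}_m$ and $Z$ is an $m \times j$ matrix, then $(I \otimes Z)^\ast \rho (I \otimes Z) \in \mc{C}_j$.

The composition of $R_k$ with the transpose has the Choi matrix $k - \sum_{i,j} E_{ij} \otimes E_{ji} \geq 0$. Therefore $\mc{C}_m$ contains all PPT states.

\subsection{Free products and free maps}

\begin{Notation}
For a compactly supported probability measure $\mu$ on $\mf{R}$, let $x$ be the operator of multiplication by the variable on $L^2(\mu)$. Let $\mathbf{1}$ be the constant function, $P$ the projection onto $\mf{C} \mathbf{1}$, and $P^\circ = 1 - P$. Denote the range of $P^\circ$ by $L^2(\mu)^\circ$. Finally, put $\theta = k/n$.
\end{Notation}

\begin{Construction}
\label{Constr:Product}
We recall the free product representation from \cite{VDN}. Let $\mc{H}_1 = L^2(M_n,\tr)$ and $\mc{H}_2 = L^2(\mu)$, with the unit vectors $\Omega_1 = I$ and $\Omega_2 = \mathbf{1}$. Put $\mc{H}_i^\circ = \mc{H}_i \ominus \mf{C} \Omega_i$ and
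\[
\mc{H} = \mf{C} \Omega \oplus \bigoplus_{r \geq 1} \ \bigoplus_{i(1) \neq i(2) \neq \ldots \neq i(r)} \mc{H}_{i(1)}^\circ \otimes \ldots \otimes \mc{H}_{i(r)}^\circ.
\]
Let $\mc{H}(i)$ be the sum of $\mf{C} \Omega$ and the summands with $i(1) \neq i$. There is a unitary $V_i : \mc{H}_i \otimes \mc{H}(i) \rightarrow \mc{H}$ which takes $\Omega_i \otimes \zeta$ to $\zeta$, and takes $\eta \otimes \zeta$, for $\eta \in \mc{H}_i^\circ$, to the word $\zeta$ with $\eta$ put in front. The formula
\[
\lambda_i(T) = V_i (T \otimes 1) V_i^\ast
\]
defines a unital $\ast$-representation of all of $\mf{B}(\mc{H}_i)$.

The free product $(\widetilde{\mc{M}},\tau) = (M_n,\tr) \ast L^\infty(\mu)$ is the von Neumann algebra generated by $M_n$, acting through $\lambda_1$, and by $X = \lambda_2(x)$. We have $\mc{H} = L^2(\widetilde{\mc{M}},\tau)$. The corner $E_{11} \widetilde{\mc{M}} E_{11}$ acts faithfully on $\mc{K} = E_{11} \mc{H}$. The free map of \cite{CHN} is
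\[
\Phi_\mu : M_n \rightarrow E_{11} \widetilde{\mc{M}} E_{11} \subset \mf{B}(\mc{K}), \qquad \Phi_\mu(E_{ij}) = E_{1i} X E_{j1}.
\]
\end{Construction}

Translating $\mu$ by $a \in \mf{R}$ adds $a \Tr(\cdot) 1$ to $\Phi_\mu$, and translates $\mu^{\boxplus n/k}$ by $a/\theta$.

\begin{Prop}[{\cite[Theorem~3.2]{CHN}}]
\label{Prop:CHN}
$\Phi_\mu$ is $k$-positive if and only if $\supp \mu^{\boxplus n/k} \subset [0,\infty)$.
\end{Prop}

\subsection{Free convolution powers}

For $T \geq 1$, $\mu^{\boxplus T}$ is the distribution of $T$ times the compression of an operator with distribution $\mu$ by a free projection of trace $1/T$ \cite{NS}. Also $(\mu^{\boxplus T})^{\boxplus T'} = \mu^{\boxplus T T'}$. So if one convolution power of $\mu$ is supported in $[0,\infty)$, then so is every larger one.

\begin{Construction}
\label{Constr:Fock}
The following is \cite[Construction~2]{AM} for the algebra $L^\infty(\mu)$. Fix $t > 0$. Let $\mc{F}_t$ be the Hilbert space $\mf{C} \Omega \oplus \bigoplus_{r \geq 1} (L^2(\mu)^\circ)^{\otimes r}$, in which the usual inner product on the $r$'th tensor power is multiplied by $(1+t) t^{r-1}$. Let $\bar{x}$ be the mean of $\mu$, and $f = x - \bar{x}$. Define
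\begin{align*}
a^+ (\eta_1 \otimes \ldots \otimes \eta_r) & = f \mathbf{1} \otimes \eta_1 \otimes \ldots \otimes \eta_r, & a^+ \Omega & = f \mathbf{1}, \\
a^0 (\eta_1 \otimes \ldots \otimes \eta_r) & = (P^\circ f \eta_1) \otimes \eta_2 \otimes \ldots \otimes \eta_r, & a^0 \Omega & = 0,
\end{align*}
and put $Y_t = a^+ + (a^+)^\ast + a^0 + (1+t) \bar{x}$.
\end{Construction}

\begin{Prop}[{\cite[Remark~2 and Proposition~4]{AM}}]
\label{Prop:AM}
$Y_t$ is a bounded self-adjoint operator. Its distribution in the vector state of $\Omega$ is $\mu^{\boxplus (1+t)}$, and $\Omega$ is separating for $W^\ast(Y_t)$. Consequently, the spectrum of $Y_t$ is $\supp \mu^{\boxplus (1+t)}$.
\end{Prop}

\subsection{Random matrices}

A GUE matrix of size $N$ has density proportional to $\exp(-N \Tr G^2/2)$. Its spectral distribution converges to the standard semicircle law, and its extreme eigenvalues converge to $\pm 2$. We use two further results. The first is a special case of a theorem of Chen, Garza-Vargas, and van Handel.

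\begin{Prop}[{\cite[Theorem~1.1]{CGH}}]
\label{Prop:CGH}
Fix $r, q \in \mf{N}$ and $\varepsilon > 0$. Let $G^1, \ldots, G^r$ be independent GUE matrices of size $d$, and $s_1, \ldots, s_r$ a free standard semicircular family. As $d \rightarrow \infty$,
\[
\mf{P} \left[ \norm{Q(G^1, \ldots, G^r)} > (1 + \varepsilon) \norm{Q(s_1, \ldots, s_r)} \right] \rightarrow 0,
\]
uniformly over the noncommutative polynomials $Q$ of degree at most $q$ with matrix coefficients of size at most $d$.
\end{Prop}

\begin{Prop}[see {\cite[Corollary~17]{MM}}]
\label{Prop:Concentration}
There is a universal constant $c_0 > 0$ with the following property. If $U$ is a Haar unitary of size $N$, and $F$ is a real function which is $\Lambda$-Lipschitz for $\norm{\cdot}_2$, then for $u > 0$,
\[
\mf{P} \left[ \abs{F(U) - \mf{E} F(U)} \geq u \right] \leq 2 \exp \left( - c_0 N u^2/\Lambda^2 \right).
\]
\end{Prop}

\section{Free maps and the reduction criterion}
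\label{Sec:Free}

\subsection{A decomposition of free maps}

\begin{Thm}
\label{Thm:Decomposition}
For a compactly supported probability measure $\mu$, the following are equivalent.
\begin{enumerate}
\item[(a)]
$\supp \mu^{\boxplus n/k} \subset [0,\infty)$.
\item[(b)]
$\ip{x v}{v} \geq 0$ for every $v \in L^2(\mu)$ with $\norm{P^\circ v}^2 < \theta \norm{v}^2$.
\item[(c)]
$x \geq w (\theta - P^\circ)$ on $L^2(\mu)$ for some $w \geq 0$.
\item[(d)]
$\Phi_\mu = \Theta + \lambda \, \pi \circ R_k$ for some $\lambda \geq 0$, a completely positive map $\Theta : M_n \rightarrow \mf{B}(\mc{K})$, and a unital $\ast$-representation $\pi : M_n \rightarrow \mf{B}(\mc{K})$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b). The hypothesis on $v$ gives $P v \neq 0$. So we may assume that $v = \mathbf{1} + \eta$ with $\eta \in L^2(\mu)^\circ$. If $\eta = 0$, then $\ip{x v}{v} = \bar{x}$ is $\theta$ times the mean of $\mu^{\boxplus n/k}$, and so is nonnegative.

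Otherwise put $t = \norm{\eta}^{-2}$. Then $\norm{v}^2 = (1+t)/t$, and the hypothesis says that $1 + t > n/k$. Hence $\mu^{\boxplus (1+t)}$ is supported in $[0,\infty)$, and $Y_t \geq 0$ by Proposition~\ref{Prop:AM}.

The vectors $\eta^{\otimes r}$, $r \geq 1$, are orthogonal in $\mc{F}_t$, and they all have the same squared norm $\kappa = (1+t)/t$. Moreover,
\[
\ip{a^0 \eta^{\otimes r}}{\eta^{\otimes r}} = \kappa t \ip{f \eta}{\eta}, \qquad
\ip{a^+ \eta^{\otimes r}}{\eta^{\otimes (r+1)}} = \kappa t \ip{f \mathbf{1}}{\eta}.
\]
So for $\zeta = \sum_{r=1}^N \eta^{\otimes r}$,
\[
0 \leq \frac{\ip{Y_t \zeta}{\zeta}}{\norm{\zeta}^2}
= t \ip{f \eta}{\eta} + 2 t \left( 1 - \frac{1}{N} \right) \mathrm{Re} \ip{f \mathbf{1}}{\eta} + (1+t) \bar{x}.
\]
Since $\ip{f \mathbf{1}}{\mathbf{1}} = 0$, as $N \rightarrow \infty$ the right-hand side converges to
\[
t \ip{f v}{v} + t \bar{x} \norm{v}^2 = t \ip{x v}{v}.
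\]

(b) $\Rightarrow$ (c). This is the S-lemma, whose short proof we include. By the Toeplitz--Hausdorff theorem, the set
\[
W = \set{\left( \ip{P^\circ v}{v}, \ip{x v}{v} \right) : \norm{v} = 1} \subset \mf{R}^2
\]
is convex. By (b), it does not meet the open quadrant $\set{(s,y) : s < \theta, \ y < 0}$. Separating the two sets, we find $\alpha, \beta \geq 0$, not both zero, such that $\alpha (s - \theta) + \beta y \geq 0$ on $W$. Since $(0,\bar{x}) \in W$, we must have $\beta > 0$. Take $w = \alpha/\beta$.

(c) $\Rightarrow$ (d). Let $P_1 \in \mf{B}(\mc{H}_1)$ be the projection onto $\mf{C} \Omega_1$. The operator $\lambda_2(P^\circ)$ is the projection onto the span of the words whose first letter lies in $\mc{H}_2^\circ$. The operator $\lambda_1(P_1)$ is the projection onto $\mc{H}(1)$, which is spanned by the same words and $\Omega$. Thus $\lambda_2(P^\circ) \leq \lambda_1(P_1)$. Applying $\lambda_2$ to the inequality in (c), we get
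\begin{equation}
\label{Eq:Key}
X \geq w \left( \theta - \lambda_2(P^\circ) \right) \geq w \left( \theta - \lambda_1(P_1) \right).
\end{equation}

It remains to read both sides of \eqref{Eq:Key} as Choi matrices. Identify $\mc{H}_1$ with $\mf{C}^n \otimes \mf{C}^n$ by $E_{ij} \mapsto n^{-1/2} e_i \otimes e_j$. Then $M_n$ acts on the first factor, and $P_1 = \frac{1}{n} \sum_{i,j} E_{ij} \otimes E_{ij}$. Using $V_1$, we obtain
\[
\mc{H} = \mf{C}^n \otimes \mc{K}, \qquad \mc{K} = \mf{C}^n \otimes \mc{H}(1).
\]
Let $\pi(a) = a \otimes 1$ on $\mc{K}$. In this decomposition,
\[
X = \sum_{i,j} E_{ij} \otimes \Phi_\mu(E_{ij}), \qquad
\theta - \lambda_1(P_1) = \frac{1}{n} \sum_{i,j} E_{ij} \otimes \pi(R_k(E_{ij})).
\]
So by \eqref{Eq:Key}, the map $\Theta = \Phi_\mu - \frac{w}{n} \, \pi \circ R_k$ has a positive Choi matrix.

(d) $\Rightarrow$ (a). Both summands are $k$-positive, so Proposition~\ref{Prop:CHN} applies.
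\end{proof}

\begin{Remark}
\label{Remark:Resolvent}
If $x + z$ is positive and invertible, and $w \geq 0$, then conjugation by $(x+z)^{-1/2}$ shows that
\[
x + z \geq w P \quad \Longleftrightarrow \quad w \int \frac{d\mu(y)}{y + z} \leq 1.
\]
So (c) is a condition on the Cauchy transform of $\mu$. In that form, its equivalence with (a) can also be extracted from the analytic description of $\mu^{\boxplus T}$ in \cite{BB,Hua}. The new point in the theorem is the passage to (d).
\end{Remark}

\subsection{The undetected states}

Next we show that each state outside $\mc{C}_m$ is detected. We use two-point measures, as is done for $k=1$ in \cite[Section~3.4]{CHN}.

\begin{Prop}
\label{Prop:Detect}
For $0 < \varepsilon < 1$, let $\beta = (\sqrt{\theta} + \sqrt{\varepsilon})^2$ and
\[
\mu_\varepsilon = (1 - \varepsilon) \delta_\beta + \varepsilon \delta_{\beta - 1}.
\]
Then $\Phi_{\mu_\varepsilon}$ is $k$-positive. If $\rho \in \mc{D}_{n,m} \setminus \mc{C}_m$, then $\Phi_{\mu_\varepsilon}$ detects $\rho$ for all sufficiently small $\varepsilon$.
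\end{Prop}

\begin{proof}
Here $x = \beta - q$, where $q$ is a projection with $\norm{q \mathbf{1}}^2 = \varepsilon$. If $v$ is a unit vector with $\norm{P^\circ v}^2 < \theta$, then
\[
\norm{q v} \leq \norm{q P v} + \norm{P^\circ v} \leq \sqrt{\varepsilon} + \sqrt{\theta}.
\]
So condition (b) of Theorem~\ref{Thm:Decomposition} holds, and the map is $k$-positive.

Now regard $q$ as an element of $\widetilde{\mc{M}}$. By freeness, for $A, A' \in M_n$,
\[
\tau[q A q A'] = \varepsilon \tr(A) \tr(A') + \varepsilon^2 \left( \tr(A A') - \tr(A) \tr(A') \right).
\]
Therefore, as $\varepsilon \rightarrow 0$,
\[
\frac{n^2}{\varepsilon} \tau[q E_{ai} X E_{jb}]
= n \beta \, \delta_{ij} \delta_{ab} - \delta_{ai} \delta_{jb} + O(\varepsilon)
\rightarrow k \, \delta_{ij} \delta_{ab} - \delta_{ai} \delta_{jb}.
\]
Write $\rho = \sum_{i,j} E_{ij} \otimes \rho_{ij}$. Choose a vector $\zeta = \sum_a e_a \otimes \zeta_a$ on which the quadratic form of $k I \otimes \rho_B - \rho$ is negative, and put
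\[
\xi = \sum_a E_{1a} q \Omega \otimes \zeta_a \in \mc{K} \otimes \mf{C}^m.
\]
Then
\begin{align*}
\frac{n^2}{\varepsilon} \ip{(\Phi_{\mu_\varepsilon} \otimes \id_m)(\rho) \xi}{\xi}
& = \frac{n^2}{\varepsilon} \sum_{i,j,a,b} \tau[q E_{ai} X E_{jb}] \ip{\rho_{ij} \zeta_b}{\zeta_a} \\
& \rightarrow \ip{(k I \otimes \rho_B - \rho) \zeta}{\zeta} < 0. \qedhere
\end{align*}
\end{proof}

\begin{Prop}
\label{Prop:Schmidt}
For $k \geq 2$, $\mc{C}_m$ contains a state of Schmidt number $\min(n,m)$. For $k = 1$, it contains a state of Schmidt number $\min(n-1,m)$.
\end{Prop}

\begin{proof}
Let $r$ be the Schmidt number in the statement. Put $u = \sum_{i=1}^r e_i \otimes e_i$, and let $I_j$ be the projection onto the first $j$ coordinates of $\mf{C}^m$. We omit normalizing constants.

For $k \geq 2$, let $\rho = u u^\ast + r E_{rr} \otimes I_{r-1}$. Then $\rho_B = (r+1) I_{r-1} + E_{rr}$. The matrix $\Delta = k I \otimes \rho_B - r E_{rr} \otimes I_{r-1}$ is diagonal and positive semidefinite. Its entry at $e_i \otimes e_i$ is $k (r+1)$ for $i < r$, and $k$ for $i = r$. The reciprocals of these $r$ entries add up to at most $2/k \leq 1$. By the Cauchy--Schwarz inequality, $u u^\ast \leq \Delta$, so that $\rho \in \mc{C}_m$.

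For $k = 1$, let $\rho = u u^\ast + r E_{nn} \otimes I_r$. Since $r < n$, the two summands have orthogonal ranges. So $\rho \leq r I \otimes I_r \leq I \otimes \rho_B$.

In both cases, view the vectors in the range of $\rho$ as $n \times m$ matrices. Each of them vanishes outside the first $r$ columns. Its upper left $r \times r$ block is triangular, and all diagonal entries of that block equal the coefficient of $u$. If $\rho = \sum_\ell v_\ell v_\ell^\ast$, then the $v_\ell$ span the range of $\rho$. So one of them has a nonzero coefficient of $u$, and therefore has rank $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The second statement follows from Proposition~\ref{Prop:CHN} and Theorem~\ref{Thm:Decomposition}. It shows that a $k$-positive free map detects no state in $\mc{C}_m$. Together with Proposition~\ref{Prop:Detect}, this gives the first statement. The third follows because PPT states lie in $\mc{C}_m$ for $k=1$.

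For the last statement, note that $\Kfree$ always contains the states of Schmidt number at most $k$. If $k \geq \min(n,m)$, these are all the states. Suppose that $k < \min(n,m)$. By Proposition~\ref{Prop:Schmidt}, the inclusion is strict unless $k = 1$ and $n = 2$. On $M_2$, the map $R_1$ is the transpose followed by a unitary conjugation. So $K^{\mathrm{free}}_{2,1,m}$ is the set of PPT states on $\mf{C}^2 \otimes \mf{C}^m$. These are all separable if $m \leq 3$ \cite{HHH}, and not if $m \geq 4$ \cite{Hor}.
\end{proof}

\section{Random maps}
\label{Sec:Random}

\begin{Construction}
\label{Constr:Random}
As in \cite[Section~4]{CHN}, let $X_d \in M_n \otimes M_d$ be deterministic real diagonal matrices. Assume that their spectral distributions converge weakly to $\mu$, and that their smallest and largest eigenvalues converge to $\min \supp \mu$ and $\max \supp \mu$. Let $U_d$ be a Haar unitary of size $nd$. Then $\Phi_{\mu,d} : M_n \rightarrow M_d$ is the map with the Choi matrix $C_d = U_d X_d U_d^\ast$.
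\end{Construction}

\begin{Notation}
For a self-adjoint $C \in M_n \otimes M_d$, let $\Phi_C$ be the map with the Choi matrix $C$. For $m \leq d$ and an isometry $V : \mf{C}^m \rightarrow \mf{C}^d$, put $\xi_V = \sum_{a=1}^m V e_a \otimes e_a$. For a self-adjoint $\sigma \in M_n \otimes M_m$, with full transpose $\sigma^{\mathsf{T}}$, define
\begin{align*}
h_C(\sigma) & = \min_V \ip{(\Phi_C \otimes \id_m)(\sigma) \xi_V}{\xi_V} \\
& = \min_V \Tr \left[ C (I \otimes V) \sigma^{\mathsf{T}} (I \otimes V)^\ast \right].
\end{align*}
An \emph{isometric copy} of $\sigma \in M_n \otimes M_j$ is an operator $(I \otimes W) \sigma (I \otimes W)^\ast$, where $W : \mf{C}^j \rightarrow \mf{C}^m$ is an isometry.
\end{Notation}

\begin{Lemma}
\label{Lemma:h}
\

\begin{enumerate}
\item[(a)]
$h_C$ is concave and positively homogeneous. It does not decrease when $\sigma$ is replaced by an isometric copy. For $\sigma \geq 0$, it is increasing in $C$.
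\item[(b)]
$\abs{h_C(\sigma) - h_C(\sigma')} \leq \norm{C} \norm{\sigma - \sigma'}_1$.
\item[(c)]
$\abs{h_C(\sigma) - h_{C'}(\sigma)} \leq \norm{C - C'}_2 \norm{\sigma}_2$.
\item[(d)]
If $h_C \geq 0$ on $\mc{C}_m$, then $(\Phi_C \otimes \id_m)(\rho) \geq 0$ for all $\rho \in \mc{C}_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (a)--(c) follow from the second formula for $h_C$. For isometric copies, note that $V \overline{W}$ is an isometry. For (d), by polar decomposition every vector in $\mf{C}^d \otimes \mf{C}^m$ has the form $(1 \otimes Z) \xi_V$ with $Z \in M_m$. The quadratic form of $(\Phi_C \otimes \id_m)(\rho)$ at this vector is at least $h_C((I \otimes Z)^\ast \rho (I \otimes Z))$, which is nonnegative.
\end{proof}

By part (c), $h_{C_d}(\sigma)$ is more strongly concentrated when $\norm{\sigma}_2$ is small. The next lemma shows that it is enough to consider such states. Cutting a spectrum at a random place is a device which goes back at least to Connes \cite{Con}. For $L \geq 1$, denote
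\[
\mc{S}_j(L) = \set{\sigma \in \mc{C}_j : \Tr \sigma = 1, \ \norm{\sigma} \leq L/j}.
\]

\begin{Lemma}
\label{Lemma:Flat}
For every $\varepsilon > 0$ there is an $L = L(\varepsilon,n,k)$ with the following property. For any $m$, each state $\sigma \in \mc{C}_m$ is within $\varepsilon$, in $\norm{\cdot}_1$, of a convex combination of isometric copies of elements of $\bigcup_{j \leq m} \mc{S}_j(L)$.
\end{Lemma}

\begin{proof}
By restricting to the range of $\sigma_B$, we may assume that $D = I \otimes \sigma_B$ is invertible. Then $\Tr D = n$, and $\rho = D^{-1/2} \sigma D^{-1/2}$ has norm at most $k$. Consider the entire function
\[
F(z) = D^z \sigma D^{-z} = D^{1/2 + z} \rho D^{1/2 - z}.
\]
H\"older's inequality gives $\norm{F(z)}_1 \leq k n$ for $\abs{\mathrm{Re}\, z} \leq 1/2$. By Cauchy's estimate, $\norm{F'(i s)}_1 \leq 2 k n$ for real $s$. Since each $F(is)$ is a state,
\[
\norm{F(i s) - \sigma}_1 \leq \min(2, 2 k n \abs{s}).
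\]
For $\ell > 0$, average against the Fej\'er probability density:
\[
\sigma' = \int_{\mf{R}} F(i s/\ell) \, \frac{1 - \cos s}{\pi s^2} \,ds.
\]
By the preceding bound and dominated convergence, there is an $\ell$ depending only on $\varepsilon$, $n$, $k$ for which $\norm{\sigma' - \sigma}_1 \leq \varepsilon$.

Write $\log D = \sum_\alpha \alpha \, \Pi_\alpha$, with spectral projections $\Pi_\alpha$. The Fourier transform of the Fej\'er density is $(1 - \abs{y})_+$, and so
\[
\sigma' = \sum_{\alpha, \beta} \left( 1 - \frac{\abs{\alpha - \beta}}{\ell} \right)_+ \Pi_\alpha \sigma \Pi_\beta.
\]
Partition $\mf{R}$ into intervals $J$ of length $\ell$, with a uniformly random shift. The coefficient above is the probability that $\alpha$ and $\beta$ lie in the same interval. So $\sigma'$ is the expectation of $\sum_J \Pi_J \sigma \Pi_J$, where $\Pi_J = \sum_{\alpha \in J} \Pi_\alpha$. This random operator takes only finitely many values.

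Each nonzero $\Pi_J$ has the form $I \otimes p$, where $p$ is a spectral projection of $\sigma_B$, say of rank $j$. Then $\Pi_J \sigma \Pi_J$ is a positive multiple of an isometric copy of a state $\sigma_0 \in \mc{C}_j$. Any two eigenvalues of $(\sigma_0)_B$ have ratio at most $e^\ell$. Hence $(\sigma_0)_B \leq e^\ell/j$, and $\sigma_0 \leq k e^\ell/j$. Since $\Tr \sigma' = 1$, the lemma holds with $L = k e^\ell$.
\end{proof}

From now on, suppose that $\supp \mu^{\boxplus n/k} \subset (0,\infty)$, and put
\[
\delta = \theta \min \supp \mu^{\boxplus n/k} > 0.
\]
To apply Proposition~\ref{Prop:CGH}, we bound $C_d$ from below by a polynomial in a GUE matrix. As in \cite{CM}, we give the two matrices the same eigenvectors.

\begin{Lemma}
\label{Lemma:Minorant}
There is a real polynomial $p$ with the following properties.
\begin{enumerate}
\item[(a)]
Let $\nu$ be the image of the standard semicircle law under $p$. Then for all $m$ and $\rho \in \mc{C}_m$,
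\[
(\Phi_\nu \otimes \id_m)(\rho) \geq \frac{2 \delta}{3} \, 1 \otimes \rho_B.
\]
\item[(b)]
$C_d$ can be coupled with a GUE matrix $G_d$ of size $nd$ so that $C_d \geq p(G_d)$ with probability tending to $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eta = \delta/6$ and $x_- = \min \supp \mu$. We first show that the inequality in (a) holds for every compactly supported $\nu$ on $[x_- - \eta,\infty)$ which is close enough to $\mu$ in the weak topology.

Apply Theorem~\ref{Thm:Decomposition} to the translate of $\mu$ by $-\delta$. It gives a $w \geq 0$ with $x - \delta \geq w (\theta - P^\circ)$. In other words, $x + z \geq w P$, where $z = w (1 - \theta) - \delta$. In particular $x_- + z \geq 0$. By Remark~\ref{Remark:Resolvent}, $w \int (y + z + \eta)^{-1} d\mu(y) \leq 1$, and so
\[
w \int \frac{d\mu(y)}{y + z + 2 \eta} < 1.
\]
The integrand is bounded and continuous on $[x_- - \eta,\infty)$. So the same inequality holds for $\nu$, and therefore $x + z + 2 \eta \geq w P$ on $L^2(\nu)$. This is condition (c) of Theorem~\ref{Thm:Decomposition} for the translate of $\nu$ by $-(\delta - 2 \eta) = -2\delta/3$. Condition (d) for that translate gives the claim.

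Let $\Sigma$ be the distribution function of the semicircle law. Let
\[
Q(u) = \inf \set{y : \mu((-\infty,y]) \geq u} \quad \text{for } 0 < u \leq 1,
\]
and $Q(u) = x_-$ for $u \leq 0$. For $\beta > 0$, the function
\[
g(y) = \frac{1}{\beta} \int_{2 \beta}^{3 \beta} Q(\Sigma(y) - u) \,du
\]
is continuous, and $x_- \leq g(y) \leq Q(\Sigma(y) - 2 \beta)$. Choose a polynomial $p$ with $g - 3 \beta \leq p \leq g - \beta$ on $[-3,3]$. Since $Q$ is left-continuous, $p \rightarrow Q \circ \Sigma$ pointwise on $(-2,2)$ as $\beta \rightarrow 0$. So $\nu \rightarrow \mu$ weakly. Also $\supp \nu \subset [x_- - 3 \beta,\infty)$. Thus we can fix $\beta$ so that (a) holds.

For (b), let $N = nd$. By the invariance of Haar measure, we may assume that the diagonal entries $x_1 \leq \ldots \leq x_N$ of $X_d$ are ordered. Let $y_1 \leq \ldots \leq y_N$ be the eigenvalues of a GUE matrix independent of $U_d$. Then $G_d = U_d \, \mathrm{diag}(y_i) \, U_d^\ast$ is a GUE matrix.

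For large $d$, we have $x_1 \geq x_- - \beta$, and the spectral distribution of $X_d$ is within L\'evy distance $\beta$ of $\mu$. Hence $x_i \geq Q(i/N - \beta) - \beta$ for all $i$. With probability tending to $1$, also $\abs{y_i} \leq 3$ and $\Sigma(y_i) \leq i/N + \beta$ for all $i$. On that event,
\[
p(y_i) \leq Q(\Sigma(y_i) - 2 \beta) - \beta \leq Q(i/N - \beta) - \beta \leq x_i. \qedhere
\]
\end{proof}

\begin{Lemma}
\label{Lemma:One-state}
As $d \rightarrow \infty$, $\mf{P} \left[ h_{C_d}(\sigma) \geq \delta/2 \right] \rightarrow 1$, uniformly over $j \leq d$ and states $\sigma \in \mc{C}_j$.
\end{Lemma}

\begin{proof}
Take $p$, $\nu$, and $G_d$ from Lemma~\ref{Lemma:Minorant}. By Lemma~\ref{Lemma:h}(a), we may replace $C_d$ by $p(G_d)$, and assume that $\sigma_B$ is invertible. Put
\[
\rho = (I \otimes \sigma_B^{-1/2}) \, \sigma \, (I \otimes \sigma_B^{-1/2}),
\]
so that $\rho \in \mc{C}_j$ and $\rho_B = I$.

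Let $b_1, \ldots, b_{n^2}$ be a basis of the self-adjoint part of $M_n$ which is orthonormal for $\Tr$. Then $G_d = n^{-1/2} \sum_\alpha b_\alpha \otimes G^\alpha$, where the $G^\alpha$ are independent GUE matrices of size $d$. Let
\[
S = n^{-1/2} \sum_\alpha b_\alpha \otimes s_\alpha,
\]
where the $s_\alpha$ form a free standard semicircular family. By the asymptotic freeness of $G_d$ from constant matrices \cite{VDN}, $S$ is a standard semicircular element which is free from $M_n \otimes 1$. So the entries $p(S)_{ab}$ have the same joint distribution as the operators $\Phi_\nu(E_{ab})$. Since both traces are faithful, the correspondence between them extends to a $\ast$-isomorphism of the $C^\ast$-algebras they generate.

Consider
\[
T = \sum_{a,b} p(S)_{ab} \otimes \rho_{ab}.
\]
This is a polynomial in the $s_\alpha$, of degree at most $\deg p$, with coefficients in $M_j$. By Lemma~\ref{Lemma:Minorant}(a), $T \geq 2 \delta/3$. Let $M = \delta + \norm{p(S)}$. The map with the Choi matrix $M - p(S)$ is completely positive, so $T \leq M$. Therefore $\norm{M - T} \leq M - 2 \delta/3$.

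The same polynomial in the $G^\alpha$ is $T_d = (\Phi_{p(G_d)} \otimes \id_j)(\rho)$. By Proposition~\ref{Prop:CGH}, $\norm{M - T_d} \leq M - \delta/2$ with probability tending to $1$, uniformly in $j$ and $\rho$. On that event $T_d \geq \delta/2$. Equivalently,
\[
(\Phi_{p(G_d)} \otimes \id_j)(\sigma) \geq \frac{\delta}{2} \, 1 \otimes \sigma_B.
\]
Since $\ip{(1 \otimes \sigma_B) \xi_V}{\xi_V} = 1$ for every isometry $V$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Random}]
Let $A = 1 + \max \set{\abs{y} : y \in \supp \mu}$, so that $\norm{C_d} \leq A$ for large $d$. Put $\varepsilon = \delta/(8 A)$, and take $L$ from Lemma~\ref{Lemma:Flat}.

For a state $\sigma$ we have $\abs{h_{C_d}(\sigma)} \leq A$. So by Lemma~\ref{Lemma:One-state}, for large $d$,
\[
\mf{E} \, h_{C_d}(\sigma) \geq 3 \delta/8 \quad \text{for all } j \leq d \text{ and } \sigma \in \mc{S}_j(L).
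\]
Such a $\sigma$ satisfies $\norm{\sigma}_2^2 \leq L/j$. By Lemma~\ref{Lemma:h}(c), $h_{C_d}(\sigma)$ is then a $2 A \sqrt{L/j}$-Lipschitz function of $U_d$. Proposition~\ref{Prop:Concentration} gives
\[
\mf{P} \left[ h_{C_d}(\sigma) < \delta/4 \right] \leq 2 e^{- c_1 d j}, \qquad c_1 = \frac{c_0 n \delta^2}{256 A^2 L}.
\]

The set $\mc{S}_j(L)$ lies in the unit ball of $\norm{\cdot}_1$ in a real vector space of dimension $n^2 j^2$. By the usual volume estimate, it contains an $\varepsilon$-net with at most $e^{c_2 j^2}$ points, where $c_2 = n^2 \log(1 + 2/\varepsilon)$. Let
\[
c = \min \left( 1, \frac{c_1}{2 c_2}, \frac{c_1}{4} \right).
\]
For large $d$, the probability that $h_{C_d} < \delta/4$ at some point of some net with $j \leq c d$ is at most
\[
\sum_{1 \leq j \leq c d} 2 e^{c_2 j^2 - c_1 d j} \leq 2 \sum_{j \geq 1} e^{- c_1 d j/2} \leq e^{-c d}.
\]

Outside this event, Lemma~\ref{Lemma:h}(b) gives $h_{C_d} \geq \delta/4 - A \varepsilon = \delta/8$ on every $\mc{S}_j(L)$ with $j \leq c d$. By Lemma~\ref{Lemma:h}(a), the same bound holds for convex combinations of isometric copies of these states. So by Lemma~\ref{Lemma:Flat}, $h_{C_d}(\sigma) \geq \delta/8 - A \varepsilon = 0$ for every state $\sigma \in \mc{C}_m$ with $m \leq c d$. Lemma~\ref{Lemma:h}(d) and Theorem~\ref{Thm:Main} complete the proof.
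\end{proof}

Finally, the restriction on $m$ cannot be removed. The next example is the argument of \cite[Section~5]{CHN}, applied to a corner of the Choi matrix.

\begin{Example}
\label{Ex:Sharp}
Let $n \geq 17$, and let $\mu$ be the semicircle law of variance $1$ and mean $a$, where $2/\sqrt{n} < a < 1/2$. Then $\min \supp \mu^{\boxplus n} = n a - 2 \sqrt{n} > 0$, so Theorem~\ref{Thm:Random} applies with $k = 1$. The quantile function of $\mu$ is continuous on $[0,1]$. So for the coupling used in Lemma~\ref{Lemma:Minorant}, $\norm{C_d - a - G_d} \rightarrow 0$ in probability.

Let $4 a^2 < \gamma \leq 1$ and $m = \lceil \gamma d \rceil$, and choose $b$ with $2 \sqrt{\gamma} < b < \gamma/a$. Let $H$ be the compression of $G_d$ to $\mf{C}^n \otimes \mf{C}^m$. Both $H$ and its partial transpose are distributed as $\sqrt{m/d}$ times a GUE matrix. Hence with probability tending to $1$,
\[
\sigma = \frac{(b - H)^{\mathsf{T}}}{\Tr(b - H)}
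\]
is a PPT state. Taking for $V$ the inclusion of $\mf{C}^m$ in $\mf{C}^d$, we get
\[
h_{C_d}(\sigma) \leq \frac{\Tr[(a + H)(b - H)]}{\Tr(b - H)} + o(1) \rightarrow \frac{a b - \gamma}{b} < 0
\]
in probability. So with probability tending to $1$, $\Phi_{\mu,d}$ detects $\sigma$. For this $\mu$, the constant in Theorem~\ref{Thm:Random} is therefore at most $4 a^2$, which can be arbitrarily close to $16/n$.
\end{Example}

\end{document}
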